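\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Groups of null-entropy]
{Null-entropy groups of hyperk\"ahler manifolds in the view of a rank one limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Oguiso's theorem that a null-entropy group of birational automorphisms of a projective hyperk\"ahler manifold $M$ is finite or almost abelian of rank at most $\rho(M)-2$. The invariant isotropic class is found by rescaling a divergent sequence of isometries and taking one trace. No structure theory of linear groups or of Kleinian groups is used.
\end{abstract}

\maketitle

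\section{Introduction - The theorem and its proofs}

This note gives an elementary proof of the two main results of Oguiso's paper [Og1]. They are stated below as Theorems (1.2) and (2.1).

\par \vskip 1pc
\noindent
{\bf 1.} We begin with the terminology. A simply-connected compact K\"ahler manifold $M$ is {\it hyperk\"ahler} if $H^{0}(M, \Omega_{M}^{2})$ is spanned by an everywhere non-degenerate form $\omega_{M}$. We write $NS(M)$ for its N\'eron-Severi group and $\rho(M)$ for the rank of $NS(M)$. Two basic facts about a projective hyperk\"ahler manifold $M$ will be used (see [GHJ, Part III, in particular 23.11 and 25.14]):
\begin{itemize}
\item[(a)] $H^{2}(M, \mathbf Z)$ carries an integral symmetric bilinear form, the Beauville-Bogomolov-Fujiki form, whose restriction to $NS(M)$ is non-degenerate of signature $(1, \rho(M)-1)$.
\item[(b)] Each $g \in {\rm Bir}\,(M)$ is an isomorphism in codimension one. The maps $(g^{-1})^{*}$ define an action of ${\rm Bir}\,(M)$ on $H^{2}(M, \mathbf Z)$ by isometries preserving $NS(M)$.
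\end{itemize}

\begin{definition}
A group $G < {\rm Aut}\,(M)$ is of {\it null-entropy} if, for every $g \in G$, all eigenvalues of $g^{*}$ on $H^{*}(M, \mathbf C)$ have absolute value $1$. A group $G < {\rm Bir}\,(M)$ is of {\it null-entropy at $H^{2}$-level} if the same holds on $H^{2}(M, \mathbf C)$. A group is {\it almost abelian of rank $s$} if some normal subgroup of finite index maps onto $\mathbf Z^{s}$ with finite kernel.
\end{definition}

\par \vskip 1pc
\noindent
{\bf 2.} Here is the statement to be proved:

\begin{theorem} {\rm [Og1, Theorem 1.3]}
For a projective hyperk\"ahler manifold $M$, every subgroup of ${\rm Bir}\,(M)$ of null-entropy at $H^{2}$-level is almost abelian of rank at most $\max\{\rho(M)-2, 0\}$. In particular, so is every subgroup of ${\rm Aut}\,(M)$ of null-entropy. The bound is attained by a null-entropy group of automorphisms of a K3 surface with $\rho(M) = 20$.
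\end{theorem}

In [Og1] the bound is written $\rho(M)-2$. The maximum only takes care of the case $\rho(M) = 1$, where the groups are finite. The substance of Theorem (1.2) is a statement on lattices, Theorem (2.1), which is also used on its own (see [DOORV] for a recent application). Its main point is the existence of an invariant isotropic vector.

\par \vskip 1pc
\noindent
{\bf 3.} We know of two earlier ways to find this vector.

The first goes through unipotent groups. Oguiso obtains a unipotent element of infinite order from theorems of Kronecker and Burnside, and shows that the unipotent elements form a normal subgroup. He then triangularizes this subgroup over $\mathbf Q$ by the Lie-Kolchin theorem and concludes by induction on the rank. A general form of the reduction to unipotent groups is in [DLOZ, Section 2].

The second goes through hyperbolic geometry. It rests on the classification of isometries into elliptic, parabolic and loxodromic ones, on the theorem that a discrete group without loxodromic elements is elementary, and on the description of elementary groups (see [Ra]). One must also show that the fixed point at infinity is rational. Brandhorst and Mezzedimi [BM, Section 3] use hyperbolic geometry for the symmetry groups of even hyperbolic lattices. See also [KY], where a related Tits alternative is obtained from the cone conjecture and CAT(0) geometry.

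\par \vskip 1pc
\noindent
{\bf 4.} Our proof needs none of these results, and never looks for an element of infinite order. Take any sequence of distinct elements $g_{n}$ of the group. After rescaling, a subsequence converges to a rank one map $x \mapsto (x, w)v$ with $v$ and $w$ isotropic. For each $g$ in the group, the traces of $gg_{n}$ are bounded, so in the limit
$$(g(v), w) = 0\,\, .$$
Orthogonal isotropic vectors are proportional, and so the whole group preserves the line $\mathbf R v$. The same limit shows that this line is unique and rational.

The ingredients are classical. Rescaled limits of matrices are a device of Furstenberg (see [Fu]), and here they express the convergence property of M\"obius groups [GM]. Testing against the trace pairing goes back to Burnside; see Bass [Ba] for bounded traces, and [Og1, Proposition 2.6] for a different use of the same bound. What we contribute is their combination into a direct proof of Theorem (2.1)(1). The remaining steps follow [Og1]. In particular, our proof of Theorem (2.1)(2) is a coordinate-free version of [Og1, Proposition 2.9] (cf. [BM, Proposition 3.2]), and the example attaining the bound is Cox's surface, as in [Og1].

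Section 2 is self-contained linear algebra. Theorem (1.2) is deduced in Section 3.

\section{Null-entropy groups acting on a hyperbolic lattice}

This section is devoted to Theorem (2.1).

A {\it hyperbolic lattice} of rank $r$ is a group $L \simeq \mathbf Z^{r}$ with a non-degenerate integral symmetric bilinear form $(\,\, ,\,)$ of signature $(1, r-1)$. Put $L_{\mathbf R} := L \otimes \mathbf R$. A vector $v$ is {\it isotropic} if $(v, v) = 0$. The {\it positive cone} $\mathcal P(L)$ is a chosen component of $\{x \in L_{\mathbf R} \mid (x, x) > 0\}$, and ${\rm O}(L)'$ is its stabilizer in the isometry group ${\rm O}(L)$. A subgroup $G < {\rm O}(L)$ is of {\it null-entropy} if each $g \in G$ has spectral radius $1$. As $\det g = \pm 1$, this means that all eigenvalues of $g$ have absolute value $1$.

The next statement is [Og1, Theorem 2.1], except that we also allow isometries which reverse the positive cone.

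\begin{theorem}
Let $G < {\rm O}(L)$ be an infinite group of null-entropy, where $L$ is a hyperbolic lattice of rank $r$. Then:
\begin{itemize}
\item[(1)] There is exactly one isotropic line in $L_{\mathbf R}$ on which every $g \in G$ acts by $\pm 1$, and it is spanned by a primitive vector $v \in L$. If $G < {\rm O}(L)'$, then $g(v) = v$ for all $g \in G$; so $\partial \mathcal P(L)$ contains exactly one ray of $G$-fixed vectors, and this ray is defined over $\mathbf Z$.
\item[(2)] $G$ has a normal subgroup $G^{(0)}$ of finite index which is free abelian of rank at most $r-2$.
\end{itemize}
\end{theorem}

The signature enters only through the following familiar fact.

\begin{lemma}
Let $v \not= 0$ be an isotropic vector of a real quadratic space of dimension $r$ and signature $(1, r-1)$. Then $v^{\perp}/\mathbf R v$ is negative definite. In particular, every isotropic vector orthogonal to $v$ lies in $\mathbf R v$.
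\end{lemma}

\begin{proof}
Take $a$ with $(a, a) > 0$. Then $a^{\perp}$ is negative definite, so $v \not\in a^{\perp}$ and $v^{\perp} = \mathbf R v \oplus (v^{\perp} \cap a^{\perp})$.
\end{proof}

\begin{proof}[Proof of Theorem (2.1)(1)]
Fix a norm on ${\rm End}\,(L_{\mathbf R})$. An infinite set of integral matrices is unbounded. So, by compactness of the unit sphere, there are $g_{n} \in G$ with
$$t_{n} := \Vert g_{n} \Vert \longrightarrow \infty\,\, , \qquad g_{n}/t_{n} \longrightarrow P \not= 0\,\, .$$
Let $\dagger$ denote the adjoint with respect to $(\,\, ,\,)$. Dividing $g_{n}^{\dagger}g_{n} = g_{n}g_{n}^{\dagger} = 1$ by $t_{n}^{2}$ gives $P^{\dagger}P = PP^{\dagger} = 0$ in the limit. Thus the form vanishes identically on the image of $P$ and on the image of $P^{\dagger}$, and both images are lines by Lemma (2.2). Hence
$$P(x) = (x, w)v\,\, , \qquad P^{\dagger}(x) = (x, v)w$$
for some non-zero isotropic $v, w \in L_{\mathbf R}$.

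For $g \in G$ we have $\vert {\rm tr}\,(gg_{n}) \vert \leq r$, because $G$ is of null-entropy. Therefore
\begin{equation} \label{eq:trace}
(g(v), w) \,=\, {\rm tr}\,(gP) \,=\, \lim_{n \to \infty} \frac{{\rm tr}\,(gg_{n})}{t_{n}} \,=\, 0\,\, . \tag{$*$}
\end{equation}
By Lemma (2.2), $g(v) \in \mathbf R w$. The case $g = 1$ gives $\mathbf R w = \mathbf R v$. Hence $g(v) = \varepsilon(g)v$ for all $g \in G$, and the real eigenvalue $\varepsilon(g)$ is $\pm 1$.

Now let $u \in L_{\mathbf R}$ be any vector with $g(u) = \pm u$ for each $g \in G$. Then $P(u) = \lim\, (\pm u/t_{n}) = 0$, that is, $u \in v^{\perp}$. By Lemma (2.2), this proves the uniqueness. It also shows that the subspace
$$F := \{x \in L_{\mathbf R} \mid g(x) = \varepsilon(g)x \ \text{ for all } g \in G\}$$
satisfies $v \in F \subset v^{\perp}$. So $F \cap F^{\perp} = \mathbf R v$, again by Lemma (2.2). But $F$ is cut out by linear equations with integer coefficients. Hence $F$, $F^{\perp}$ and $\mathbf R v$ are defined over $\mathbf Q$, and we may rescale $v$ to a primitive vector of $L$.

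Finally, exactly one of $v$, $-v$ lies in $\partial \mathcal P(L)$. Thus $\varepsilon(g) = 1$ when $g \in {\rm O}(L)'$.
\end{proof}

\begin{proof}[Proof of Theorem (2.1)(2)]
The lattice $\overline{L} := (v^{\perp} \cap L)/\mathbf Z v$ has rank $r-2$ and is negative definite, so ${\rm O}(\overline{L})$ is finite. The elements of $G$ acting trivially on both $\mathbf Z v$ and $\overline{L}$ therefore form a normal subgroup $G^{(0)}$ of finite index. Restricting $g - 1$ to $v^{\perp} \cap L$, we get a map
$$\varphi : G^{(0)} \longrightarrow {\rm Hom}\,(\overline{L}, \mathbf Z v) \simeq \mathbf Z^{r-2}\,\, ; \qquad g \mapsto g - 1\,\, .$$
It is a homomorphism, since $gh - 1 = g(h-1) + (g-1)$ and $g(v) = v$.

Suppose $\varphi(g) = 0$, so that $g$ is the identity on $v^{\perp}$. Take $x \in L_{\mathbf R} \setminus v^{\perp}$. For all $y \in v^{\perp}$ we have $(g(x), y) = (g(x), g(y)) = (x, y)$. Hence $g(x) = x + cv$ with $c \in \mathbf R$. Now
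$$0 = (g(x), g(x)) - (x, x) = 2c(x, v)$$
forces $c = 0$, and so $g = 1$. Thus $\varphi$ embeds $G^{(0)}$ in $\mathbf Z^{r-2}$.
\end{proof}

\begin{remark}
In terms of hyperbolic geometry, $g(v)$ and $w$ represent the attracting and repelling points of the sequence $gg_{n}$. It is classical that a divergent sequence for which these two points differ is eventually loxodromic. The identity (\ref{eq:trace}) takes the place of that dynamical statement.
\end{remark}

\section{Null-entropy groups acting on a hyperk\"ahler manifold}

Here we derive Theorem (1.2) from Theorem (2.1). Throughout, $M$ is a projective hyperk\"ahler manifold. By (a) and (b) in Section 1, $NS(M)$ is a hyperbolic lattice and there is a homomorphism
$$r_{NS} : {\rm Bir}\,(M) \longrightarrow {\rm O}(NS(M))\,\, .$$
The next lemma is well known (see [Og2, Proposition 2.4]). We recall the usual argument.

\begin{lemma}
The kernel of $r_{NS}$ is finite.
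\end{lemma}

\begin{proof}
As $M$ is simply-connected, $H^{1}(M, \mathcal O_{M}) = H^{0}(M, \Omega_{M}^{1}) = 0$. Hence ${\rm Pic}\,(M) = NS(M)$. Also $H^{0}(M, T_{M}) = 0$, since $\omega_{M}$ identifies $T_{M}$ with $\Omega_{M}^{1}$.

Embed $M$ in $\mathbf P^{N}$ by the complete linear system of a very ample line bundle $A$. The stabilizer $\Gamma$ of $M$ in ${\rm PGL}\,(N+1, \mathbf C)$ is a linear algebraic group. It acts faithfully on $M$, because $M$ is irreducible and spans $\mathbf P^{N}$. So its Lie algebra embeds in $H^{0}(M, T_{M}) = 0$, and $\Gamma$ is finite.

If $r_{NS}(g) = 1$, then $g^{*}A \simeq A$. Being an isomorphism in codimension one, $g$ then induces a linear automorphism of $H^{0}(M, A)$. Hence $g$ is the restriction of an element of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem (1.2)]
Let $G < {\rm Bir}\,(M)$ be of null-entropy at $H^{2}$-level. Then $H := r_{NS}(G)$ is of null-entropy, and $G \longrightarrow H$ has finite kernel by Lemma (3.1). If $H$ is finite, so is $G$, and its rank is $0$. Otherwise, Theorem (2.1)(2) gives a normal subgroup $H^{(0)} \simeq \mathbf Z^{s}$ of finite index in $H$, with $s \leq \rho(M)-2$. Its preimage in $G$ is normal of finite index and maps onto $\mathbf Z^{s}$ with finite kernel. This proves the bound.

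It remains to see that the bound is attained. By Cox [Co], there is a projective K3 surface $M$ with an elliptic fibration $M \longrightarrow \mathbf P^{1}$ which has a section and whose Mordell-Weil group has rank $18$. Translations by sections are biregular, as $M$ is a minimal surface. They give a subgroup $G \simeq \mathbf Z^{18}$ of ${\rm Aut}\,(M)$ fixing the class $f$ of a fiber.

The class $f$ is a non-zero isotropic vector of $V := H^{1,1}(M, \mathbf R)$, which has signature $(1, 19)$. Each $g \in G$ acts trivially on $\mathbf R f$ and on $V/f^{\perp}$, and isometrically on $f^{\perp}/\mathbf R f$, which is definite by Lemma (2.2). It multiplies $\omega_{M}$ by a number of absolute value $1$, since it preserves $\int_{M} \omega_{M} \wedge \overline{\omega}_{M} > 0$. It acts trivially on $H^{0}$ and $H^{4}$, and there is no odd cohomology. So $G$ is of null-entropy. The bound just proved gives $\rho(M) \geq 20$, while $\rho(M) \leq \dim V = 20$. Hence $G$ has rank exactly $\rho(M)-2$.
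\end{proof}

\end{document}
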